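\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\from}{\colon}
\newcommand{\rel}{\mathrel{R}}
\newcommand{\inc}{\mathord{\perp_R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Perfect antichains from two cones]
  {Perfect antichains from differences of two cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the Miller--Vidny\'{a}nszky theorem that a
  co-analytic quasi-order on a Hausdorff space has either a perfect
  antichain or a cover by countably many Borel chains. The mutually
  incomparable sets from which the antichain is built are simply
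  differences of two upward cones.
\end{abstract}

\section*{Introduction}

Let $R$ be a \emph{quasi-order} on a set $X$, that is, a relation that is
reflexive and transitive. The \emph{upward} and \emph{downward cones} at
$x$ are $R_x = \{y \mid x \rel y\}$ and $R^x = \{y \mid y \rel x\}$. We
write $x \perp_R y$ when $y$ lies in neither of them. A set is an
\emph{$R$-chain} if no two of its points are $\inc$-related, and an
\emph{$R$-antichain} if any two distinct points of it are. In a Hausdorff
space, the \emph{analytic} sets are the continuous images of closed
subsets of $\N^\N$, the \emph{co-analytic} sets are their complements, and
the \emph{Cantor sets} are the homeomorphic copies of $\Cantor$. The
subject of \S\ref{perfect} is a new proof of \cite[Theorem 1]{MV}:

\begin{theorem}[Miller--Vidny\'{a}nszky] \label{main}
  For every co-analytic quasi-order $R$ on a Hausdorff space $X$,
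  precisely one of these statements is true:
  \begin{enumerate}
    \item Countably many Borel $R$-chains cover $X$.
    \item Some Cantor subset of $X$ is an $R$-antichain.
  \end{enumerate}
\end{theorem}

\noindent
In \cite{MV}, condition (2) asks for a non-empty perfect antichain, which
a Cantor antichain certainly is. (For the conditions to be exclusive in
all Hausdorff spaces, ``perfect'' must be understood to entail
``uncountable'', as equality on $\mathbb{Q}$ shows.) The case of
equivalence relations is Silver's theorem \cite{Silver}. The Borel case is
due to Harrington, Marker, and Shelah \cite[Theorem 5.1]{HMS}, who used
Gandy--Harrington forcing; see also \cite{Kanovei}.

The proof in \cite{MV} starts from the $\Gzero$ dichotomy and iterates a
splitting step, which has two parts. A category argument first shows that
the pullback of $\inc$ to $\Cantor$ is non-meager \cite[Lemma 8]{MV}. A
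fusion then builds two homomorphisms from $\Gzero$ to itself
simultaneously, steering the product of their ranges into that pullback
\cite[Lemma 9]{MV}. We replace both parts with the observation that, by
transitivity alone,
\begin{equation} \label{rectangle} \tag{$*$}
  (R_y \setminus R_z) \times (R_z \setminus R_y) \subseteq \inc
  \quad \text{for all $y$ and $z$.}
\end{equation}
Unless Mycielski's theorem gives an antichain outright, two edges of
$\Gzero$ provide $y$ and $z$ for which both sides of this rectangle are
non-meager. So there is no meager error to remove, and the only recursion
that we carry out is the choice of a nested family of compact sets.

A map $\phi$ is a \emph{homomorphism} from a binary relation $G$ to a
binary relation $H$ if it sends $G$-related pairs to $H$-related pairs. A
subset of a space $Y$ is \emph{$\aleph_0$-universally Baire} if all of its
preimages under continuous maps $\Cantor \to Y$ have the Baire property.
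What the argument really shows is this:

\begin{theorem} \label{homomorphism}
  Let $R$ be an $\aleph_0$-universally Baire quasi-order on a Hausdorff
  space. If there is a continuous homomorphism from $\Gzero$ to $\inc$,
  then there is a Cantor $R$-antichain.
\end{theorem}

Replacing $\N^\N$ with $\kappa^\N$ in the definition of analytic sets gives
the \emph{$\kappa$-Souslin} sets. In \S\ref{generalizations}, we recover
\cite[Theorem 3]{MV} as well:

\begin{theorem} \label{souslin}
  Let $\kappa$ be an aleph, and let $R$ be an $\aleph_0$-universally Baire
  quasi-order on a Hausdorff space $X$ whose complement is
  $\kappa$-Souslin. If $X$ is not covered by $\kappa$ many $R$-chains,
  then there is a Cantor $R$-antichain.
\end{theorem}

Several ingredients are borrowed. The combination of the $\Gzero$
dichotomy with the Kuratowski--Ulam and Mycielski theorems comes from
Miller's proof of Silver's theorem \cite{Miller}. The nested compact sets,
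and the use of a $\Gzero$-edge between essentially complementary sets, come
from \cite{MV}. Carroy, Miller, and Vidny\'{a}nszky compare cones modulo
meager sets in \cite[Lemma 9]{CMV}, and pass to copies of $\Gzero$ inside
non-meager sets in \cite[Proposition 8]{CMV}. They also point out
\cite[Remark 10]{CMV} that the repeated applications of the dichotomy in
\cite{MV} can be avoided, referring to \cite[Propositions 1.6.17 and
1.6.19]{Notes}. We have not been able to consult those notes, and claim no
novelty for the statement of Theorem \ref{homomorphism}. What is new, as
far as we know, is the splitting by cones in Theorem \ref{splitting}.

All arguments take place in $\mathtt{ZF} + \mathtt{DC}$.

\section{Perfect antichains} \label{perfect}

For $s \in 2^{<\N}$, let $\calN_s$ be the set of elements of $\Cantor$
extending $s$. Write $A =^* B$ if $A \mathbin{\triangle} B$ is meager.
Choose $s_n \in 2^n$ so that every finite binary sequence is extended by
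some $s_n$. The graph $\Gzero$ on $\Cantor$ joins $s_n \cat 0 \cat c$ and
$s_n \cat 1 \cat c$ for all $n \in \N$ and $c \in \Cantor$. Besides the
Baire property of analytic subsets of $\Cantor$ \cite[21.6]{Kechris}, we
quote three results.

\begin{itemize}
  \item \emph{The $\Gzero$ dichotomy} (\cite[Theorem 6.3]{KST}; see
    \cite{Miller} for Hausdorff spaces). If $G$ is an analytic graph on a
    Hausdorff space $X$, then either countably many Borel $G$-independent
    sets cover $X$, or there is a continuous homomorphism $\Cantor \to X$
    from $\Gzero$ to $G$.
  \item \emph{The Kuratowski--Ulam theorem} \cite[8.41]{Kechris}. If $M
    \subseteq \Cantor \times \Cantor$ is meager, then the section $M_x =
    \{y \mid (x,y) \in M\}$ is meager for comeagerly many $x$.
  \item \emph{Mycielski's theorem} \cite[19.1]{Kechris}. If $U \subseteq
    \Cantor$ is non-empty and open and $M \subseteq U \times U$ is meager,
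    then $U$ has a Cantor subset in which no two distinct points are
    $M$-related.
\end{itemize}

The following properties of $\Gzero$ are standard, and we include their
proofs for completeness.

\begin{proposition} \label{standard}
  Let $A, B \subseteq \Cantor$ be non-meager sets with the Baire property.
  \begin{enumerate}
    \item[(a)] There is a continuous homomorphism from $\Gzero$ to itself
      with range contained in $A$.
    \item[(b)] If $A$ and $B$ are disjoint and $A \cup B$ is comeager,
      then $\Gzero$ meets $A \times B$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) A non-meager Borel set is comeager in some $\calN_{s_n}$, so it
  contains both $s_n \cat 0 \cat c$ and $s_n \cat 1 \cat c$ for some $c$.
  Hence Borel $\Gzero$-independent sets are meager. Now apply the
  dichotomy to the restriction of $\Gzero$ to a non-meager $G_\delta$
  subset of $A$.

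  (b) Take $n$ and $s, t \in 2^n$ such that $A$ is comeager in $\calN_s$
  and $B$ is comeager in $\calN_t$. For comeagerly many $c$, the finite
  set $\{u \cat c \mid u \in 2^n\}$ is contained in $A \cup B$ and meets
  both $A$ and $B$. But $\Gzero$ is connected on every set of this form,
  by induction on $n$: such a set at level $n+1$ consists of two at level
  $n$, joined by the edge between $s_n \cat 0 \cat c$ and $s_n \cat 1 \cat
  c$.
\end{proof}

Here is the splitting step:

\begin{theorem} \label{splitting}
  Let $R$ be an $\aleph_0$-universally Baire quasi-order on $\Cantor$ such
  that $\Gzero \subseteq \inc$ and there is no Cantor $R$-antichain. Then
  there are non-meager sets $A_0, A_1 \subseteq \Cantor$ with the Baire
  property for which $A_0 \times A_1 \subseteq \inc$.
\end{theorem}

\begin{proof}
  Note that $R$ and all of its cones have the Baire property.

  \begin{lemma} \label{density}
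    If $A \subseteq \Cantor$ has the Baire property, then $A \cap R_x$ and
    $A \cap R^x$ are non-meager for all but meagerly many $x \in A$.
  \end{lemma}

  \begin{proof}
    By symmetry, it is enough to consider $R_x$. Take open sets $U =^* A$
    and $O =^* R$. For every non-empty open $V \subseteq U$, Mycielski's
    theorem shows that $R \cap (V \times V)$ is non-meager, so $O$ meets
    $V \times V$. The open set $W = \{x \in U \mid U \cap O_x \neq
    \emptyset\}$ is therefore dense in $U$, and so $W =^* A$. By the
    Kuratowski--Ulam theorem, $A \cap R_x =^* U \cap O_x$ for comeagerly
    many $x$, and the right-hand side is non-empty and open when $x \in
    W$.
  \end{proof}

  Call a subset of $\Cantor$ \emph{non-trivial} if it has the Baire
  property and is neither meager nor comeager.

  \begin{lemma} \label{crossing}
    For every non-trivial set $A$, there is a point $y$ such that $A
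    \setminus R_y$ and $R_y \setminus A$ are both non-meager.
  \end{lemma}

  \begin{proof}
    Lemma \ref{density}, applied to $A$ and to its complement, gives
    \begin{align*}
      \{x \in A \mid R^x \cap A \text{ is non-meager}\} & =^* A, \\
      \{y \notin A \mid R_y \setminus A \text{ is non-meager}\}
        & =^* \Cantor \setminus A.
    \end{align*}
    By Proposition \ref{standard}(b), an edge of $\Gzero$ joins a point
    $x$ of the first set to a point $y$ of the second. As $y \rel x$
    fails, $R^x$ is disjoint from $R_y$. So $A \setminus R_y$ contains the
    non-meager set $R^x \cap A$.
  \end{proof}

  Apply Lemma \ref{crossing} to any non-trivial set, say $\calN_{(0)}$.
  The resulting cone $R_y$ contains one non-meager set and misses another,
  so it is itself non-trivial. Applying the lemma to $R_y$ gives a point
  $z$ for which $A_0 = R_y \setminus R_z$ and $A_1 = R_z \setminus R_y$
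  are non-meager. It remains to check \eqref{rectangle}. If $a \in A_0$
  and $b \in A_1$, then $a \rel b$ would put $b$ in $R_y$, and $b \rel a$
  would put $a$ in $R_z$. Hence $a \perp_R b$.
\end{proof}

Iterating this step produces the antichain:

\begin{proof}[Proof of Theorem \ref{homomorphism}]
  Let $\phi$ be a continuous homomorphism from $\Gzero$ to $\inc$. The
  pullback $R^\phi = (\phi \times \phi)^{-1}(R)$ is an
  $\aleph_0$-universally Baire quasi-order on $\Cantor$ with $\Gzero
  \subseteq \mathord{\perp_{R^\phi}}$. As $R$ is reflexive, $\phi$ is
  injective on each $R^\phi$-antichain, so it sends Cantor
  $R^\phi$-antichains to Cantor $R$-antichains. We may thus assume that
  $R$ is a quasi-order on $\Cantor$ and that $\Gzero \subseteq \inc$.

  Suppose that there is no Cantor $R$-antichain. We choose continuous
  homomorphisms $\phi_s \from \Cantor \to \Cantor$ from $\Gzero$ to
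  $\inc$, for $s \in 2^{<\N}$, whose ranges $K_s$ satisfy:
  \begin{enumerate}
    \item[(i)] $K_{s \cat 0} \cup K_{s \cat 1} \subseteq K_s$.
    \item[(ii)] $K_{s \cat 0} \times K_{s \cat 1} \subseteq \inc$.
    \item[(iii)] All points of $K_s$ have the same first $|s|$ entries.
  \end{enumerate}
  Let $\phi_\emptyset$ be the identity. Given $\phi_s$, the first
  paragraph shows that Theorem \ref{splitting} applies to $R^{\phi_s}$,
  yielding sets $A_0$ and $A_1$. For each $i < 2$, pick $t_i \in
  2^{|s|+1}$ such that $A_i \cap \phi_s^{-1}(\calN_{t_i})$ is non-meager.
  Proposition \ref{standard}(a) gives a continuous homomorphism $\psi_i$
  from $\Gzero$ to itself with range in this set. Put $\phi_{s \cat i} =
  \phi_s \circ \psi_i$.

  By compactness, (i), and (iii), the set $\bigcap_{n \in \N} K_{c
  \upharpoonright n}$ consists of a single point $\pi(c)$, which depends
  continuously on $c \in \Cantor$. By (ii), $\pi(c) \perp_R \pi(d)$
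  whenever $c \neq d$. So $\pi$ is injective and its range is a Cantor
  $R$-antichain, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  A chain and an antichain share at most one point, so (1) and (2) cannot
  both hold. Write $(X \times X) \setminus R = f(F)$, where $F \subseteq
  \N^\N$ is closed and $f$ is continuous, and let $f'$ be $f$ followed by
  the exchange of coordinates. As $X$ is Hausdorff, the set $\{(a,b) \in F
  \times F \mid f(a) = f'(b)\}$ is closed, and $(a,b) \mapsto f(a)$ maps
  it onto $\inc$. So $\inc$ is analytic. Likewise, if $g \from \Cantor \to
  X \times X$ is continuous, then the complement of $g^{-1}(R)$ is a
  projection of the closed set $\{(c,a) \in \Cantor \times F \mid g(c) =
  f(a)\}$, and hence has the Baire property. So $R$ is
  $\aleph_0$-universally Baire.

  The $\inc$-independent sets are the $R$-chains. Thus, if (1) fails, then
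  the $\Gzero$ dichotomy gives a continuous homomorphism from $\Gzero$ to
  $\inc$, and Theorem \ref{homomorphism} gives (2).
\end{proof}

\section{Generalizations} \label{generalizations}

The dichotomy was applied to $\inc$ only once above, since Proposition
\ref{standard} concerns $\Gzero$ alone. Other versions of the dichotomy
can therefore be substituted without any change to the rest of the
argument.

\begin{proof}[Proof of Theorem \ref{souslin}]
  As $\kappa^\N \times \kappa^\N$ is homeomorphic to $\kappa^\N$, the
  argument just given shows that $\inc$ is $\kappa$-Souslin. For a
  $\kappa$-Souslin graph $G$ on a Hausdorff space, either $\kappa$ many
  $G$-independent sets cover the space, or there is a continuous
  homomorphism from $\Gzero$ to $G$ (see \cite{Miller} and
  \cite[\S3]{MV}). The hypothesis excludes the first option for $\inc$, so
  Theorem \ref{homomorphism} applies.
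\end{proof}

\begin{thebibliography}{CMV21}

\bibitem[CMV21]{CMV}
R.~Carroy, B.~D. Miller, and Z.~Vidny\'{a}nszky, \emph{On the existence of
small antichains for definable quasi-orders}, J. Math. Log. \textbf{21}
(2021), no.~2, 2150005. Numbering as in arXiv:2002.06433.

\bibitem[HMS88]{HMS}
L.~Harrington, D.~Marker, and S.~Shelah, \emph{Borel orderings}, Trans.
Amer. Math. Soc. \textbf{310} (1988), no.~1, 293--302.

\bibitem[Kan14]{Kanovei}
V.~Kanovei, \emph{Bounding and decomposing thin analytic partial
orderings}, arXiv:1407.0929, 2014.

\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol. 156, Springer-Verlag, New York, 1995.

\bibitem[KST99]{KST}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic
numbers}, Adv. Math. \textbf{141} (1999), no.~1, 1--44.

\bibitem[Mil]{Notes}
B.~D. Miller, lecture notes on descriptive set theory, as cited in
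\cite[Remark 10]{CMV}.

\bibitem[Mil12]{Miller}
B.~D. Miller, \emph{The graph-theoretic approach to descriptive set
theory}, Bull. Symb. Log. \textbf{18} (2012), no.~4, 554--575.

\bibitem[MV20]{MV}
B.~D. Miller and Z.~Vidny\'{a}nszky, \emph{On the existence of large
antichains for definable quasi-orders}, J. Symb. Log. \textbf{85} (2020),
no.~1, 103--108. Numbering as in arXiv:1808.09056.

\bibitem[Sil80]{Silver}
J.~H. Silver, \emph{Counting the number of equivalence classes of Borel
and coanalytic equivalence relations}, Ann. Math. Logic \textbf{18}
(1980), no.~1, 1--28.

\end{thebibliography}

\end{document}
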